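\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Tr}{Tr}
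\DeclareMathOperator{\cp}{cap}

\title{Optimal Column Number Bounds for the Real and Complex\\ Circuit Imbalance Measure via Excluded Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real matrix of rank $d$ with non-collinear columns and circuit imbalance measure $\kappa$ has at most $d^2+O(d\kappa)$ columns. For $\kappa\ge4$, both the leading term and the order of the second term are best possible. For complex matrices the maximum is $\Theta(d^2\kappa+d\kappa^2)$, and we determine it asymptotically whenever $2\le\kappa=o(d)$. Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer (2025) gave the bounds $O(d^4\kappa)$ and $O(d^4\kappa^2)$, which Kroeker and Lund (2026) lowered to $O(d^2\kappa)$ and $O(d^2\kappa^2)$.

Those bounds use only the absence of long line minors, which over $\C$ cannot give more. We add a second parameter $t$, the largest number of vertices of a regular polygon that occur on a line in a minor. Our main technical result is that a rank $d$ configuration whose line minors have at most $\ell$ points has at most $t\binom d2+O((\ell+t^2)d)$ points. Over $\R$ one can take $t=2$, so the coefficient of the linear term in a theorem of Geelen, Nelson and Walsh drops from at least doubly exponential in $\ell$ to $O(\ell)$.
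\end{abstract}

\section{Introduction}

Heller~\cite{Heller} showed that a totally unimodular matrix of rank $d$ has at most $\binom{d+1}2$ non-collinear columns. (Throughout, non-collinear columns are also nonzero.) Integer programming has prompted many extensions of this fact to \emph{$\Delta$-modular} matrices, the integer matrices of full row rank whose maximal minors are at most $\Delta$ in absolute value. Averkov and Schymura~\cite{AS} bounded their number of distinct columns by $O(d^4\Delta)$. The bound $O(d^2\Delta)$ was recently obtained by Pribytkova, Gribanov, Taletskii and Moiseev~\cite{PGTM} and by Kroeker and Lund~\cite{KL}.

\subsubsection*{The Circuit Imbalance Measure}

In linear programming, the role of $\Delta$ is played by the \emph{circuit imbalance measure} $\kappa_\mA$; see the survey~\cite{ENV}. For a real or complex matrix $\mA$, it is the largest ratio $|x_i/x_j|$ of two nonzero entries of a support-minimal nonzero vector $x\in\ker\mA$, and it is $1$ if the kernel is trivial. For $\F\in\{\R,\C\}$, let $n_\F(d,\kappa)$ be the largest number of non-collinear columns of a rank $d$ matrix over $\F$ with $\kappa_\mA\le\kappa$.

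The main theorem of Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer~\cite{DEPRS} is that $n_\R(d,\kappa)\le\pi d^4\kappa$ for $d\ge4$. They also show that $n_\C(d,\kappa)=O(d^4\kappa^2)$. Their route is to prove that line minors have $O(\kappa)$ points over $\R$ and $O(\kappa^2)$ points over $\C$, and then to bound the size of a complex representable matroid with no long line minor. The second step has since been made exact.

\begin{theorem}[Kroeker and Lund~\cite{KL}]\label{thm:KL}
For $\ell\ge2$, a simple rank $d$ complex representable matroid with no $U_{2,\ell+1}$ minor has at most $(\ell-2)\binom d2+d\le\ell d^2$ elements.
\end{theorem}

This gives $n_\R=O(d^2\kappa)$ and $n_\C=O(d^2\kappa^2)$, while the lower bounds recorded in~\cite{KL} are $\Omega(d^2+d\kappa)$ and $\Omega(d^2\kappa+d\kappa^2)$. For very large rank, Theorem~\ref{thm:KL} is due to Geelen, Nelson and Walsh~\cite{GNW}. They also proved the bound $d^2+g(\ell)d$ for real representable matroids, and analogous bounds for many other minor closed classes. As noted in~\cite{DEPRS}, their function $g$ is at least doubly exponential.

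\subsection{Our contributions}

We close both gaps and also find the leading terms. Let $t(\kappa)$ be the largest integer $t\ge2$ such that
\[
\frac{\sin(\lfloor t/2\rfloor\pi/t)}{\sin(\pi/t)}\le\kappa .
\]
The left side is the ratio of the diameter to the side of a regular $t$-gon, so $\pi\kappa-O(1)\le t(\kappa)\le\pi\kappa$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge2$ and $\kappa\ge1$,
\[
n_\R(d,\kappa)\le d^2+Cd\kappa,\qquad n_\C(d,\kappa)\le t(\kappa)\binom d2+Cd\kappa^2 .
\]
For $\kappa\ge2$ one also has
\[
n_\R(d,\kappa)\ge d^2+\big(2\lfloor\kappa/2\rfloor-2\big)(d-1),\qquad
n_\C(d,\kappa)\ge\max\Big\{t(\kappa)\binom d2+d,\ \frac{d\kappa^2}{C}\Big\}.
\]
\end{theorem}

Thus $n_\R(d,\kappa)=d^2+\Theta(d\kappa)$ for $\kappa\ge4$ and $n_\C(d,\kappa)=\Theta(d^2\kappa+d\kappa^2)$, with no condition relating $d$ and $\kappa$. If $2\le\kappa=o(d)$, then both upper bounds are attained up to a factor $1+o(1)$.

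Theorem~\ref{thm:KL} is tight for cyclic Dowling geometries, so the complex bound needs a further obstruction. A line of a Dowling geometry carries a regular polygon. Although $\Theta(\kappa^2)$ points fit on a complex line of imbalance $\kappa$, only $t(\kappa)$ of them fit on a circle. This addresses the question in~\cite{DEPRS} of which other minors can usefully be excluded. Below, a \emph{configuration} is a finite set of points in a projective space over a subfield $\F$ of $\C$, and $[v]$ is the point spanned by a vector $v$.

\begin{definition}
For integers $\ell,t\ge2$, a configuration belongs to $\cC(\ell,t)$ if each of its minors has at most $\ell$ points on any line, and contains, for any independent vectors $x,y$, at most $t$ points $[x+\zeta y]$ with $\zeta$ a root of unity in $\F$.
\end{definition}

\begin{theorem}\label{thm:matroid}
There is an absolute constant $C$ such that every $M\in\cC(\ell,t)$ of rank $d$ satisfies
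\[
\textup{(a)}\quad |M|\le C(td^2+\ell d),\qquad\qquad
\textup{(b)}\quad |M|\le t\binom d2+C(\ell+t^2)d .
\]
\end{theorem}

The geometric tool behind this is a statement about projections. Let $A$ be a finite set of vectors, with affine dimension $\dim A$. A \emph{projection} of $A$ is its image modulo a subspace spanned by differences of elements of $A$. Let $\tau(A)$ be the largest number of vectors $o+\zeta y$ in one projection of dimension at least $2$, where $o$ and $y\ne0$ are fixed and $\zeta$ ranges over roots of unity. We put $\tau(A)=0$ if $\dim A\le1$. Over $\R$ we have $\tau(A)\le2$.

\begin{theorem}\label{thm:projection}
There is an absolute constant $k_0$ such that every finite set $A$ has a projection of dimension at most $k_0$ with at least $|A|/2-\tau(A)\dim A$ elements.
\end{theorem}

To prove Theorem~\ref{thm:matroid} we pass to a densest minor, as Mader~\cite{Mader} did for graphs. There we look for a large set of vectors whose differences can be turned into points of $M$ by contractions. Theorem~\ref{thm:projection} limits the size of such a set, and this leads to (a). For (b), we show that a counterexample is close to a Dowling geometry, and then contract it to a rank at which its surplus points are too many.

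We use isotropic position~\cite{Barthe,Forster} to turn dependencies into correlations, after contracting a dense subspace. This idea, and the clustering that results from it, come from Dvir, Saraf and Wigderson~\cite{DSW}. Related arguments underlie~\cite{dBP,KL}.

\subsection{Further Applications}

A finitely generated field of characteristic zero embeds in $\C$. Hence Theorem~\ref{thm:matroid}(b) gives the following.

\begin{corollary}
Let $\F$ be a field of characteristic zero with exactly $t<\infty$ roots of unity. A simple rank $d$ matroid that is representable over $\F$ and has no $U_{2,\ell+1}$ minor has at most $t\binom d2+C(\ell+t^2)d$ elements. Over $\R$ the bound is $d^2+O(\ell d)$.
\end{corollary}

So one may take $g(\ell)=O(\ell)$ in the real theorem of~\cite{GNW}. The real example in Section~\ref{sec:kappa} shows that this order is optimal.

\subsection{Open Questions}

We have not computed $C$. Direct sums of the rank $2$ examples in~\cite{DEPRS} give about $\frac\pi2d\kappa$ real columns for even $d$ and large $\kappa$, and we do not know whether $n_\R(d,\kappa)\le d^2+\frac\pi2d\kappa$. Over $\C$, we do not know the order of the second term when $\kappa=o(d)$. It would also be natural to remove the term $t^2$ from Theorem~\ref{thm:matroid}(b).

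\section{Matroid and Geometric Preliminaries}

Let $M$ be a configuration in the projective space of an $\F$-vector space $V$. Subspaces are always linear, and the rank of a set is the dimension of its span. If a subspace $S$ is spanned by points of $M$, the \emph{contraction} $M/S$ is the set of distinct images in $V/S$ of the points of $M$ outside $S$. A \emph{minor} is a subset of a contraction. For a point $e\in M$,
\begin{equation}\label{eq:loss}
|M|-|M/e|=1+\sum_{\Lambda\ni e}(|\Lambda\cap M|-2),
\end{equation}
where $\Lambda$ ranges over lines spanned by $M$. A pair in a point set is \emph{special} if its line contains a third point of the set, and \emph{ordinary} otherwise. Two vectors $u,v\in V$ are \emph{adjacent} if $u\ne v$ and $[u-v]\in M$. They need not themselves represent points of $M$.

Let $P$ be a finite family of vectors or points. It is \emph{$s$-sparse} if every subspace $E$ contains at most $s\dim E$ of its members. An \emph{$s$-core} of $P$ is a subspace $F$ maximizing $|P\cap F|-s\dim F$. Then $s\dim F\le|P\cap F|$, and $P\setminus F$ is $s$-sparse modulo $F$, counting multiplicities. The \emph{fibers} of $P$ modulo a subspace $W$ are the classes of members of $P\setminus W$ with proportional images in $V/W$.

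\begin{lemma}[{\cite{Barthe,Forster}; see \cite[Lemma 2.1]{KL}}]\label{lem:forster}
For an $s$-sparse family $P$, there is a Hermitian inner product on $V\otimes\C$ such that the unit vectors $\bar p=p/\|p\|$ satisfy $\sum_{p\in P}|\langle\bar p,y\rangle|^2\le2s\|y\|^2$ for all $y$.
\end{lemma}

Given this inner product, call $p,q$ \emph{correlated} if $|\langle\bar p,\bar q\rangle|\ge1/3$. The set $\cp(q)$ of members correlated with $q$ has size at most $18s$. Any dependent set of at most four members contains a correlated pair, since otherwise its Gram matrix is strictly diagonally dominant. By averaging over triples, at least a third of the pairs on a line with three or more members are correlated.

\begin{lemma}\label{lem:special}
If $P$ is a point set and $P\setminus F$ is $s$-sparse modulo $F$, then $O(s|P\setminus F|)$ pairs of $P\setminus F$ are special in $P$.
\end{lemma}
\begin{proof}
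Apply Lemma~\ref{lem:forster} modulo $F$. A pair whose line meets $F$ is correlated. At least a third of the other special pairs are correlated.
\end{proof}

Finally, a finitely generated subgroup of $\F^*$ has a homomorphism $\nu$ to $(\R,+)$ whose kernel is its torsion subgroup. We call $\nu$ a \emph{height}. It will always be taken on a group containing the finitely many scalars under discussion.

\section{From excluded polygons to the \texorpdfstring{$\kappa_\mA$}{kappa} bounds}\label{sec:kappa}

The next lemma extends the reduction in~\cite{DEPRS} by a bound on polygons. The extremality of the regular polygon that it uses is due to Ogranovich~\cite{Ogr}; we include a short proof.

\begin{lemma}\label{lem:kappa}
If $\kappa_\mA\le\kappa$, then the columns of $\mA$ form a configuration in $\cC(O(\kappa),2)$ when $\F=\R$, and in $\cC(O(\kappa^2),t(\kappa))$ when $\F=\C$.
\end{lemma}
\begin{proof}
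A minimal dependence among the images of columns, modulo the span of some independent columns, extends to a minimal dependence of $\mA$. So taking minors does not increase the imbalance, and we may assume that the rank is $2$. By Cramer's rule, three non-collinear columns satisfy
\begin{equation}\label{eq:rank2}
|\det(a,a'')|\le\kappa\,|\det(a,a')| .
\end{equation}
Take a pair with the largest absolute determinant as the standard basis $e_1,e_2$. All entries now have modulus at most $1$. For columns $a=c(1,z)$ and $a'=c'(1,z')$, the choice $a''=e_2$ gives $|z-z'|\ge1/\kappa$. Hence the columns with $|z|\le1$ number $O(\kappa)$ over $\R$ and $O(\kappa^2)$ over $\C$. The other columns are bounded by exchanging the coordinates.

The field $\R$ has only two roots of unity. Over $\C$, consider $t\ge4$ columns $a_i=c_i(x+\zeta_iy)$, with the $\zeta_i$ in cyclic order on the unit circle and indices modulo $t$. Let $G_j$ be the geometric mean of $|\zeta_i-\zeta_{i+j}|$ over $i$, so that $G_0=G_t=0$. Multiplying \eqref{eq:rank2} over the triples $(a_i,a_{i+1},a_{i+\lfloor t/2\rfloor})$ gives $\kappa\ge G_{\lfloor t/2\rfloor}/G_1$. Ptolemy's identity and the superadditivity of geometric means give
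\[
G_j^2\ge G_1^2+G_{j-1}G_{j+1}\qquad(0<j<t).
\]
The numbers $S_j=\sin(j\pi/t)/\sin(\pi/t)$ satisfy this with equality. Let $\rho$ be the minimum of $G_j/(G_1S_j)$ over $0<j<t$. At a minimizing index, $\rho^2S_j^2\ge1+\rho^2(S_j^2-1)$, so $\rho\ge1$. Thus $\kappa\ge S_{\lfloor t/2\rfloor}$ and $t\le t(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Lemma~\ref{lem:kappa} and Theorem~\ref{thm:matroid}(b). For the lower bounds, Cramer's rule shows that $\kappa_\mA$ is the largest ratio of two nonzero values $|y^{\mathsf T}a|$, where $a$ ranges over the columns and $y$ annihilates a fixed hyperplane spanned by columns, maximized over such hyperplanes. The vector $y$ is determined up to scale by the columns it annihilates.

Over $\R$, put $K=\lfloor\kappa/2\rfloor$ and take the columns
\[
e_0,\qquad e_i\pm e_j\quad(0<i<j<d),\qquad e_i-ke_0\quad(0<i<d,\ k\in\mathbb Z,\ |k|\le K).
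\]
There are $d^2+(2K-2)(d-1)$ of them. After scaling, either $y_0=1$ and all $y_i$ are integers in $[-K,K]$, or $y_0=0$ and all $y_i\in\{0,\pm1\}$. All values are then integers of modulus at most $2K\le\kappa$.

Over $\C$, first take the Dowling geometry of order $t=t(\kappa)\ge6$, with columns $e_i$ and $e_i-\zeta e_j$ for $i<j$ and $\zeta^t=1$. After scaling, each $y_i$ is $0$ or a $t$th root of unity. The nonzero values are $1$ or chord lengths of the regular $t$-gon, and $1$ lies between its side and its diameter. So the imbalance is at most $\kappa$. Next take $e_0$ and $e_i-ze_0$, for $0<i<d$ and Gaussian integers $z$ with $|z|\le\kappa/2$. Here all values are, after scaling, Gaussian integers of modulus at most $\kappa$, and there are $\Omega(d\kappa^2)$ columns.
\end{proof}

\section{A structure lemma for coplanar quadruples}

Two pairs that become proportional modulo a common small subspace are a natural source of coplanar quadruples. We show that in a sparse family they are the only large source. Implied constants in this section and the next are absolute.

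\begin{lemma}\label{lem:quad}
Let $P$ be a finite family of vectors whose $m$ nonzero members are $s$-sparse. Let $\cQ$ be a set of ordered quadruples of distinct members. Suppose that each quadruple has at most one zero member and satisfies a linear relation with four nonzero coefficients, and that any three entries extend to at most two quadruples of $\cQ$. Let $(s/m)^{1/8}\le\eta\le1$.

Then there is a subspace $W$ of dimension $O(\eta^{-7})$ such that $P\setminus W$ is $2s$-sparse modulo $W$, and all but $O(\eta m^2s)$ quadruples split into two pairs, each contained in a fiber.
\end{lemma}
\begin{proof}
Use the inner product of Lemma~\ref{lem:forster}. The angle $\arccos|\langle\bar p,\bar q\rangle|$ is a metric on points. Call $p,q$ \emph{close} if it is at most $\pi/6$.

\step{Step 1: close pairs.} For a correlated pair $u,u'$ with span $E$, only $O(s)$ nonzero members $v$ are such that $\bar v$ has a projection of length at least $1/10$ on $E$. Discard the $O(ms^2)$ quadruples that contain such a triple $u,u',v$.

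A remaining quadruple contains a correlated pair $u,u'$. Its other members $v,v'$ are nonzero multiples of each other modulo $E$. Neither is zero, since the other would then lie in $E$. Both are within angle $\arcsin(1/10)$ of the same line in $E^\perp$, so they are close. Starting again from $v,v'$ shows that $u,u'$ are close. Treating the three pairings separately, we may write the quadruples as $(p,p',q,q')$ with $p,p'$ close and $q,q'$ close.

\step{Step 2: close pairs lie in small subspaces.} Let $W_q$ be spanned by $q$ and a $c\eta^6s$-core of $\cp(q)$, for a small constant $c$. Then $\dim W_q=O(\eta^{-6})$. We claim that fewer than $\eta m^2s$ quadruples have $q'\notin W_q$.

Suppose not. Among these quadruples, keep those whose pair $(p,q)$ occurs at least $\eta s/2$ times. At least $\eta m^2s/2$ are kept. In each, both $p$ and $q$ are close to at least $\eta s/4$ members. So each lies in $\cp(p_0)\cup\cp(q_0)$ for at least $(\eta s/4)^2$ pairs $(p_0,q_0)$. Hence one such union $Z$, of size $O(s)$, contains $\Omega(\eta^3s^3)$ of the kept quadruples.

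Let $E$ be a $c'\eta^3s$-core of $Z$. A quadruple in $Z$ that is not contained in $E$ includes a pair that is correlated for the inner product given by $Z\setminus E$ modulo $E$. There are $O(c'\eta^3s^2)$ such pairs, each in $O(s)$ quadruples in $Z$. So, for a small constant $c'$, there are $\Omega(\eta^3s^3)$ kept quadruples in $Z\cap E$, and $\dim E=O(\eta^{-3})$. Some $q$ therefore has $\Omega(\eta^3s)$ members $q'$ in $(E\cap\cp(q))\setminus W_q$. By the choice of $W_q$ there are at most $c\eta^6s\dim E$ such members. This is a contradiction for small $c$. Likewise, fewer than $\eta m^2s$ quadruples have $p'\notin W_p$.

\step{Step 3: choosing $W$.} Let $W_0$ be the sum of the $W_q$ over $j=\lceil1/\eta\rceil$ independent random nonzero members $q$. Fix a close pair $p,p'$, and suppose that $xm$ members $q$ occur in a quadruple $(p,p',q,q')$ with $q'\in W_q$. If one of them is sampled, then $W_0+\F p=W_0+\F p'$. So the expected number of these quadruples for which this equality fails is at most $2xm(1-x)^j\le2m/j$. Sum over the $O(ms)$ close pairs, and argue symmetrically for $q,q'$. For some $W_0$, both equalities then hold for all but $O(\eta m^2s)$ quadruples.

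Let $W/W_0$ be a $2s$-core of $P\setminus W_0$ modulo $W_0$. Since $2s(\dim W-\dim W_0)\le s\dim W$, we have $\dim W\le2\dim W_0=O(\eta^{-7})$. Each member lies in $O(ms)$ quadruples surviving Step~1. So only $O(\eta^{-7}ms^2)=O(\eta m^2s)$ of these have a member in $W$.
\end{proof}

\section{A proof of Theorem~\ref{thm:projection}}

Let $A\subseteq V$ be finite. We regard $p\in A$ also as the vector $\hat p=(p,1)$ in $\hat V=V\oplus\F$. In this way ordinary pairs, cores and fibers of $A$ make sense. For distinct $p,q\in A$, let $\mu(p,q)$ be the decrease in $|A|$ under projection along $p-q$. If $p,q$ lie in distinct fibers $X,Y$, let $\mu_{XY}(p,q)$ be the number of pairs $(p',q')\in X\times Y$ with $p'-q'$ parallel to $p-q$. These pairs form a matching, so $\mu_{XY}(p,q)\le|X|$.

\subsection{Parallel pairs}

\begin{lemma}\label{lem:parallel}
Let $F\subseteq\hat V$ be a subspace such that the $m\ge s$ elements of $A\setminus F$ are $s$-sparse modulo $F$. Put $\eta=(s/m)^{1/10}$. There is a subspace $W\supseteq F$ with $\dim W/F=O(\eta^{-7})$ such that $A\setminus W$ is $2s$-sparse modulo $W$, and all but $O(\sqrt\eta\,m^2)$ pairs $p,q$ in $A\setminus F$ are ordinary, lie in distinct fibers $X,Y$, and satisfy
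\[
\mu(p,q)\le\mu_{XY}(p,q)+\sqrt\eta\,s .
\]
\end{lemma}
\begin{proof}
Discard the pairs that are special or proportional modulo $F$. By Lemma~\ref{lem:special} there are $O(ms)$ of them. On every affine line, fix a path through the elements of $A$. Then $\mu(p,q)$ is the number of path edges parallel to $p-q$. Form a quadruple from each remaining pair $p,q$ and each other path edge $p'q'$ parallel to it.

These quadruples satisfy the hypotheses of Lemma~\ref{lem:quad} in $\hat V/F$. Indeed, $p'$ and $q'$ are not both in $F$, and $p$ together with the direction determines $q$ because the pair is ordinary. Take $W$ from that lemma. Only $O(\sqrt\eta\,m^2)$ pairs $p,q$ have more than $\sqrt\eta\,s$ exceptional quadruples. Only $O(\eta^{-7}ms)$ pairs meet $W$ or lie in one fiber. For the other pairs, every nonexceptional edge $p'q'$ joins $X$ to $Y$.
\end{proof}

A product of two finite sets in an ordered group has an element with a unique representation. The next lemma is a robust version of this fact that allows for roots of unity.

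\begin{lemma}\label{lem:two}
Suppose that $\hat A$ has rank at least $3$ modulo $W$. Let $X,Y$ be distinct fibers of size at most $n$, and let $0<\theta<1$. Then at least $\theta^4|X||Y|$ pairs $(p,q)\in X\times Y$ satisfy $\mu_{XY}(p,q)\le\tau(A)+5\theta n$. In particular, some pair satisfies $\mu_{XY}(p,q)\le\tau(A)$.
\end{lemma}
\begin{proof}
Choose linear functionals $\alpha,\beta$ on $\hat V$ such that $\alpha$ vanishes on $Y$ but nowhere on $X$, and $\beta$ vanishes on $X$ but nowhere on $Y$. If $p'-q'=\gamma(p-q)$, then
\[
\gamma=\alpha(p')/\alpha(p)=\beta(q')/\beta(q).
\]
So parallel pairs have the same vector $g(p,q)=(p-q)/\alpha(p)$ and the same \emph{ratio} $\beta(q)/\alpha(p)$. Projecting along all differences in $Y$ sends $Y$ to one vector $o$ and $p'$ to $o+\gamma(p-o)$, with $p\ne o$. This projection has dimension at least $2$. Hence, for a fixed pair $(p,q)$, at most $\tau(A)$ roots of unity occur as $\gamma$.

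Fix a height $\nu$. Let $X^+=\{p\in X:\nu(\alpha(p))\ge\nu_0\}$, with $\nu_0$ as large as possible subject to $|X^+|\ge\theta|X|$. Let $Y^-=\{q\in Y:\nu(\beta(q))\le\nu_1\}$, with $\nu_1$ as small as possible subject to $|Y^-|\ge\theta|Y|$. For $(p,q)\in X^+\times Y^-$, at most $2\theta n$ parallel pairs have $\nu(\gamma)\ne0$. Those with $\nu(\gamma)=0$ lie in $X^+\times Y^-$.

Call a pair \emph{good} if it satisfies the required inequality, and \emph{bad} otherwise. Suppose that the number $G$ of good pairs is less than $\theta^4|X||Y|\le\theta^2|X^+||Y^-|$. Some $q_0\in Y^-$ forms a good pair with fewer than $\theta^2|X^+|$ elements of $X^+$. Let $X'$ consist of the other elements of $X^+$, and put $T=|\alpha(X')|$. Each of the $T$ ratios $\beta(q_0)/a$ with $a\in\alpha(X')$ is attained by a bad pair. One of them is attained by at most $G/T$ good pairs. Among the bad pairs in $X^+\times Y^-$ with this ratio, choose $(p,q)$ so that $g(p,q)$ is maximal in a fixed translation invariant total order on $V$.

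For $a\in\alpha(X')$ with $\nu(a)=\nu(\alpha(p))$, let $r_a$ be the number of pairs $(p',q')$ parallel to $(p,q)$ with $\alpha(p')=a$. At most $\tau(A)$ of the $r_a$ are nonzero. Given two pairs $(p_1,q_1),(p_2,q_2)$ counted by $r_a$, the crossed pairs $(p_1,q_2),(p_2,q_1)$ have the chosen ratio, and their vectors are $g(p,q)\pm(q_1-q_2)/a$. One of these exceeds $g(p,q)$, so that crossed pair is good. It determines the two original pairs, and therefore $\sum_a\binom{r_a}2\le G/T$. By Cauchy--Schwarz, $\sum_ar_a\le\tau(A)+\sqrt{2G}$. Altogether
\[
\mu_{XY}(p,q)\le2\theta n+\theta^2n+\tau(A)+\sqrt2\,\theta^2n\le\tau(A)+5\theta n,
\]
although $(p,q)$ is bad. For the last assertion, take $\theta<1/(5n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Assume that $\hat A$ spans $\hat V$, and put $k=\dim\hat V\ge2$. It suffices to find a pair with
\begin{equation}\label{eq:step}
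\mu(p,q)\le\tau(A)+O\big(|A|\,k^{-1-1/90}\big).
\end{equation}
Indeed, $\tau$ does not increase under projection and $\sum_kk^{-1-1/90}$ converges. So we can project repeatedly until the dimension is a large constant $k_0$.

Choose a proper subspace $F\subseteq\hat V$ minimizing $m/j^2$, where $m=|A\setminus F|$ and $j$ is the codimension of $F$. Then $m\le|A|j^2/k^2$. A subspace $F'\supseteq F$ with $\dim F'/F=i$ misses at least $m(1-i/j)^2$ elements. Hence $A\setminus F$ is $s$-sparse modulo $F$, where $s=2m/j$.

Suppose first that $j$ is at most a constant. Take $p\notin F$, and take $q\in F$ if $A$ meets $F$. Then $\mu(p,q)\le m=O(|A|/k^2)$.

Otherwise apply Lemma~\ref{lem:parallel}, where $\eta=(2/j)^{1/10}$, and put $\theta=\eta^{1/9}$. The subspace $W$ has codimension $j-O(j^{7/10})\ge3$. Apply Lemma~\ref{lem:two} to all pairs of fibers. It gives $\Omega(\theta^4m^2)$ pairs with $\mu_{XY}\le\tau(A)+10\theta s$. For large $j$, these outnumber the $O(\sqrt\eta\,m^2)$ exceptions of Lemma~\ref{lem:parallel}. So some pair has $\mu(p,q)\le\tau(A)+O(mj^{-1-1/90})$, which implies \eqref{eq:step}.
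\end{proof}

\subsection{From projections to minors}

To use the theorem in a configuration $M$, we realize differences by contracting paths of adjacent vectors.

\begin{definition}
A set $P\subseteq V$ is \emph{$(h,L)$-linked} if the following hold for every subspace $E$ with $\dim E\le h$.
\begin{enumerate}
\item[(i)] Any two vectors of $P\cap E$ are joined by a path with at most $L$ interior vertices, and these are independent modulo $E$.
\item[(ii)] For each nonempty finite $A\subseteq P\cap E$, some vector outside $E$ is adjacent to at least $|A|/L$ vectors of $A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:link}
Let $M\in\cC(\ell,t)$, and let $A$ be a finite $(h,L)$-linked set of rank $k$. If $(L+1)k\le h$, then every projection $A'$ of $A$ has $O(L(t\dim A'+\ell))$ elements. If $(L+1)(k+t+1)\le h$, then $\tau(A)\le t$.
\end{lemma}
\begin{proof}
Put $E=\spa A$. Contracting all but the last edge of a path from (i) between $p$ and $q$ makes $[p-q]$ a point of the minor, and is injective on $E$. We can repeat this for $j$ differences whenever $k+Lj\le h$, each time applying (i) to the span of $E$ and the earlier paths. Contracting at most $k$ of the resulting points gives a minor in which the image of $A$ is any prescribed projection $A'$.

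Given a subset of $A'$, apply (ii) to a set of preimages and to the span of $E$ and the paths. We obtain a vector $z$ outside $\spa A'$ such that $[z-p]$ belongs to the minor for at least a $1/L$ fraction of the vectors $p$ in the subset. These points are distinct and have rank at most $\dim A'+1$. Hence $\tau(A)\le Lt$, and by Theorem~\ref{thm:KL} every projection of dimension at most $k_0$ has $O(L\ell)$ elements. Applying Theorem~\ref{thm:projection} to $A'$ proves the first assertion.

For the second, suppose that $A'$ contains $t+1$ vectors $o+\zeta y$ and a vector $p$ off their affine line. Realize also the $t+1$ differences $(o-p)+\zeta y$. This contradicts $M\in\cC(\ell,t)$.
\end{proof}

\section{A proof of Theorem~\ref{thm:matroid}(a)}

From here on we work with sequences of configurations, in which $\F,\ell,t,d$ may all vary. Asymptotic notation refers to the sequence, and we pass to subsequences freely. A statement that holds eventually for each fixed $\eps>0$ also holds for some $\eps\to0$.

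A set of nonzero vectors is \emph{axial} if it lies on linearly independent lines through the origin, its \emph{axes}, with at most $t$ vectors on each. Both parts of Theorem~\ref{thm:matroid} start from the following proposition.

\begin{proposition}\label{prop:core}
Let $M\in\cC(\ell,t)$ have rank $d$, and let $\lambda$ satisfy $\ell=o(\lambda)$ and $td=O(\lambda)$. Suppose that every minor of $M$ is $\lambda$-sparse, that $|M|\ge\lambda d/2$, and that $|M|-|M/e|\ge\lambda$ for every $e\in M$. Then there is a nonempty axial set in which every vector is adjacent to $\Omega(\lambda)$ others. In particular $\lambda=O(td)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}(a)]
Suppose that $|M|/(td^2+\ell d)\to\infty$. Let $\lambda$ be the largest ratio of size to rank among the minors of $M$, and replace $M$ by a minor attaining it. Then $\lambda/(td+\ell)\to\infty$ and all hypotheses of the proposition hold. This contradicts $\lambda=O(td)$.
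\end{proof}

For the rest of this section we assume the hypotheses of the proposition. A \emph{dense graph} in a minor of $M$ is a graph on a set $P$ of $\Theta(\lambda)$ points, with $\Omega(\lambda^2)$ edges, in which each edge is labelled by a third point of the minor on its line. It is \emph{uniform} if, for some $s$, the set $P$ is $s$-sparse and has rank $O(\lambda/s)$.

\subsection{Uniform dense graphs}

\begin{lemma}\label{lem:uniform}
If a minor has a uniform dense graph of rank $k$, then it has a nonempty axial set with at most $k$ axes and minimum degree $\Omega(\lambda)$. In particular $\lambda=O(tk)$.
\end{lemma}
\begin{proof}
We have $k=\Theta(\lambda/s)$, and $k\to\infty$ by Theorem~\ref{thm:KL}.

\step{Step 1: independent fibers.} We first find a subspace $W$ of bounded dimension such that $P\setminus W$ is $2s$-sparse modulo $W$, and $\Omega(\lambda^2)$ edges join distinct fibers of size $\Omega(s)$. If $s$ is bounded, take $W=0$.

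Suppose that $s\to\infty$. Discard the $O(\lambda s)$ edges that are special in $P$. Edges with the same label now form a matching, and there are at most $\lambda k=O(\lambda^2/s)$ labels. So, for a small constant $c$, half of the edges can be arranged in groups of $\lfloor cs\rfloor$ with a common label. Apply Lemma~\ref{lem:quad}, with a small constant $\eta$, to the quadruples formed by two edges of a group. Only $O(\lambda s)$ edges lie within a fiber. Hence $\Omega(\lambda^2)$ edges join the same two distinct fibers as $\Omega(s)$ other edges of their group, as required.

There are $\Theta(k)$ of these large fibers, and $\Omega(k^2)$ pairs of them are joined by $\Omega(s^2)$ edges. Each such pair carries $\Omega(s)$ distinct labels, of which we keep $\Theta(s)$. Sample $\lfloor c'k\rfloor$ large fibers independently. By sparsity, each lies in the span of the others modulo $W$ with probability $O(c')$. Delete those that do. For a small constant $c'$, we expect $\Omega(sk^2)$ labels to remain.

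Now pass to a subgraph of large minimum degree. We obtain at most $k$ vectors $e_i$, independent modulo $W$, and a multigraph on their indices with minimum degree $D=\Omega(\lambda)$ and multiplicities $O(s)$. Its edges between $i$ and $j$ are distinct points of the minor, represented by vectors
\[
g=e_i-\gamma e_j+w_g,\qquad\gamma\in\F^*,\quad w_g\in W .
\]
Put $V_i=\F^*e_i+W$. Such an edge \emph{leads} from $u=\alpha e_i+w\in V_i$ to the adjacent vector $u-\alpha g\in V_j$. Distinct edges lead from $u$ to distinct vectors.

\step{Step 2: an almost closed set.} Fix a small constant $\eps$, depending on $\dim W$. We select vectors one at a time, starting with $u_1=e_1$. An index $i$ is \emph{used} once a vector of $V_i$ has been selected. For unused $j$, let $U_j$ be the set of vectors in $V_j$ to which an edge leads from a selected vector, and let $U$ be the union of these sets. As long as some $u\in U$ has more than $\eps D$ edges that go to unused indices and lead outside $U$, select $u$.

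Each selected vector after the first is adjacent to an earlier one. So the span of the differences of the selected vectors can be contracted, and this is injective on $W+\F u_1+\F e_j$ for unused $j$. In that contraction, the points $[u-u_1]$ with $u\in U_j$ are present and distinct. Thus $|U_j|=O(\ell)$ at all times, by Theorem~\ref{thm:KL}. Each selection adds more than $\eps D$ vectors, so there are $O(\ell k/D)=o(k)$ selections. At the end, every index has at least $D/2$ edges to unused indices. In particular, the set $I$ of unused indices $i$ with $U_i\ne\emptyset$ is nonempty.

\step{Step 3: extreme vectors.} Fix a height $\nu$. For $i\in I$, rescale $e_i$ so that the largest value of $\nu(\alpha)$ over $\alpha e_i+w\in U_i$ is $0$. Let $T_i$ be the set of vectors attaining it; their coefficients $\alpha$ are roots of unity. Fix a Hermitian norm on $W\otimes\C$. Add a vector of $W\otimes\C$ to $e_i$ so that the smallest ball containing $\{w/\alpha:\alpha e_i+w\in T_i\}$ is centered at $0$, and let $r_i$ be its radius. By Carath\'eodory's theorem, $T_i$ contains at most $2\dim W+1$ \emph{test vectors} with $\|w\|=r_i$ whose values $w/\alpha$ have $0$ in their convex hull.

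Call an edge \emph{tame} if both its ends are in $I$ and it leads into $U$ from all test vectors at both ends. Of the edges from $I$ to unused indices, at most $(2\dim W+1)\eps D|I|$ are not tame. For small $\eps$, the tame edges therefore contain a subgraph of minimum degree at least $D/8$, on some set $I'\subseteq I$.

Write a tame edge as $e_i-\gamma e_j+w_g$ in the new coordinates. It leads from a test vector $\alpha e_i+w$ to $\alpha\gamma e_j+w-\alpha w_g\in U_j$, so $\nu(\gamma)\le0$. By symmetry, $\gamma$ is a root of unity. Thus the image lies in $T_j$, and $\|w/\alpha-w_g\|\le r_j$. Averaging the squares with the convex weights gives $r_i^2+\|w_g\|^2\le r_j^2$. By symmetry again, $w_g=0$.

Fix $\alpha e_i+w\in T_i$ with $i\in I'$. Let $R$ consist of the vectors of $U$ of the form $\zeta e_j+w$, with $j\in I'$ and $\zeta$ a root of unity. Following tame edges shows that $R$ has minimum degree at least $D/8-\eps D$. If no index $j$ occurs twice, then $R$ is linearly independent and so axial. Otherwise $w$, and hence each $e_j$ that occurs, is defined over $\F$. The points $[(w-u_1)+\zeta e_j]$ from Step~2 then show that each index occurs at most $t$ times. So $R-w$ is axial, and it has the same adjacencies as $R$.
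\end{proof}

\subsection{Dense graphs with a gap in rank}

A dense graph on $P$ has a \emph{gap at} a subspace $E_0$ if, for some $K\to\infty$, every subspace of dimension at most $K\dim E_0$ fails to contain $\Omega(\lambda^2)$ of the edges with an end in $E_0$. This forces $|P\cap E_0|=\Omega(\lambda)$ and $\dim E_0=o(\rank P)$.

\begin{lemma}\label{lem:gap}
A dense graph has a gap or a uniform dense subgraph.
\end{lemma}
\begin{proof}
We may assume that the graph has $m$ vertices and minimum degree at least $\eta m$, for a constant $\eta>0$. Put $a=\eta m/10$. If there is no gap, then along a subsequence there is a constant $K$ with the following property. For each subspace $E$, some subspace $E^*$ of dimension at most $K\dim E$ contains all but at most $a^2$ of the edges with an end in $E$.

Let $E$ have the least dimension $k$ among the subspaces containing at least $a$ vertices. At least $5a^2$ edges have an end in $E$, so $E^*$ contains at least $4a^2$ edges. Let $F$ be an $s$-core of $P\cap E^*$, where $s=2Km/k$. Then $\dim F^*\le k/2$. So $F^*$ contains fewer than $a$ vertices, and at most $3a^2/2$ edges have an end in $F$. Hence $(P\cap E^*)\setminus F$ spans at least $2a^2$ edges. This set is $s$-sparse and has rank at most $Kk=O(\lambda/s)$.
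\end{proof}

\begin{lemma}\label{lem:nogap}
No dense graph in $M$ has a gap.
\end{lemma}
\begin{proof}
Suppose that there is a gap at $E_0$, and put $k=\dim E_0=o(d)$. Then $tk+\ell=o(\lambda)$. We first construct a minor with $\Theta(\lambda)$ vectors, almost all pairs of which are adjacent.

We maintain a subspace $S$ spanned by points of $M$ with $S\cap E_0=0$, starting from $S=0$. While $\dim S\le(K-1)k$, the gap provides a vertex $[p]$ outside $E_0+S$ with $\Omega(\lambda)$ edges to $E_0$. Their labels are represented by a set $Q\subseteq p+E_0$ of $\Theta(\lambda)$ vectors, which give distinct points of $M/S$.

Only $o(\lambda^2)$ pairs of $Q$ are special. To see this, put $s=\lambda^{2/3}\ell^{1/3}=o(\lambda)$. An $s$-core of $Q$ has dimension $O(\lambda/s)$, so it contains $O(s)$ points by Theorem~\ref{thm:KL}. Now apply Lemma~\ref{lem:special}.

If at least $\lambda^2/\sqrt K$ ordinary pairs of $Q$ are nonadjacent in $M/S$, choose $u\in Q$ that lies in $\Omega(\lambda/\sqrt K)$ of them, and add $u$ to $S$. This creates $\Omega(\lambda/\sqrt K)$ new points $[u'-u]$ in $E_0$. Then repeat with a new vertex $[p]$. Every minor has at most $\lambda k$ points in $E_0$, so the process stops after $O(k\sqrt K)$ rounds. Delete $o(\lambda)$ vectors from the final $Q$ so that each remaining vector is adjacent to all but $o(\lambda)$ of the others.

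The adjacent pairs of $Q$, labelled by their differences, form a dense graph of rank at most $k+1$ in $M/S$. By Lemma~\ref{lem:uniform} it has no uniform dense subgraph. So it has a gap at some $E_1$. Let $A=Q\cap E_1$. For any subspace $E$ of dimension at most $3\dim E_1$, there are $\Omega(\lambda)$ vectors of $Q$ outside $E+E_1$. Each vector of $A$ is adjacent to all but $o(\lambda)$ of them. Hence $A$ is $(3\dim E_1,2)$-linked. Lemma~\ref{lem:link} gives $|A|=O(tk+\ell)=o(\lambda)$, whereas $|A|=\Omega(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By the last three lemmas, it is enough to find a dense graph in $M$. Put $n=|M|$ and apply Lemma~\ref{lem:forster} with $s=\lambda$. The Gram matrix $\mG$ of the unit vectors has rank $d$ and operator norm at most $2\lambda$. Consider the graph of the pairs that are both special and correlated. Its degrees are $O(\lambda)$, and by \eqref{eq:loss} it has $\Omega(n\lambda)$ edges.

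Let $\mS$ agree with $\mG$ on the edges and vanish elsewhere. H\"older's inequality for Schatten norms gives
\[
\Omega(n\lambda)\le\Tr(\mS\mG)\le(\Tr\mS^4)^{1/4}\cdot2\lambda d^{3/4}.
\]
So there are $\Omega(n^4/d^3)=\Omega(n\lambda^3)$ closed walks of length four. Some edge begins $\Omega(\lambda^2)$ of them. The neighborhoods of its two ends induce a dense graph.
\end{proof}

\section{Linked sets in large rank}

Throughout this section, $M\in\cC(\ell,t)$, $\dim V\le d$, and
\[
N=td,\qquad\ell+t^2=o(N).
\]
A set is \emph{linked} if it is $(d/L,L)$-linked for a constant $L$. By Lemma~\ref{lem:link}, for a linked set $P$ there is a constant $c>0$ such that
\begin{equation}\label{eq:spread}
|P\cap E|=O(t\dim E+\ell)\qquad\text{whenever }\dim E\le cd .
\end{equation}
For a constant $\delta>0$, let $P_\delta$ be the set of all vectors with at least $\delta N$ neighbors in $P$.

If $P$ is linked and $|P|=O(N)$, then $P\cup P_\delta$ is linked. Indeed, when $\dim E/d$ is small, \eqref{eq:spread} leaves each vector of $P_\delta$ with at least $\delta N/2$ neighbors in $P\setminus E$. This gives (ii) by averaging. It gives (i) by first stepping to neighbors in $P$ that are independent modulo $E$.

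\subsection{The multiplicity of a typical direction}

\begin{lemma}\label{lem:mult}
Let $P$ be linked with $|P|=\Theta(N)$. There is a subspace $W\subseteq\hat V$ such that all but $o(N)$ vectors of $P$ lie in fibers of size at most $(1+o(1))t$, and all but $o(N^2)$ pairs are ordinary, lie in distinct fibers $X,Y$, and satisfy
\[
\mu(p,q)\le\mu_{XY}(p,q)+o(t)\le(1+o(1))t .
\]
In particular, after discarding $o(N^2)$ pairs, each direction is determined by at most $(1+o(1))t$ unordered pairs of $P$.
\end{lemma}
\begin{proof}
Let $F\subseteq\hat V$ be a $Kt$-core of $P$, for a large constant $K$. Then $\dim F\le cd$, and
\[
Kt\dim F\le|P\cap F|=O(t\dim F+\ell)
\]
with a constant independent of $K$. So $\dim F=o(d)$ and $|P\cap F|=o(N)$. Lemma~\ref{lem:parallel} gives a subspace $W$ of dimension $o(d)$. It remains only to bound the fibers.

Suppose that the fibers larger than $(1+\eps)t$ contain $\Omega(N)$ vectors, for a constant $\eps>0$. By sparsity we can choose $k=\lfloor c'd\rfloor$ of them that are independent modulo $W$, with $c'$ a small constant. Their union $A$ has rank at most $k+o(d)$, so $\tau(A)\le t$ by Lemma~\ref{lem:link}.

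By independence, every pair of $A$ that is parallel to a pair between two fibers joins those same fibers. As long as three fibers remain, Lemma~\ref{lem:two} therefore gives a projection that merges two of them and loses at most $t$ vectors. The fibers stay independent. We end with at least $\eps tk=\Omega(N)$ vectors in dimension $o(d)$, contrary to Lemma~\ref{lem:link}.
\end{proof}

Let $R$ be axial, so that $|R|\le N$. A set $Z\subseteq R$ is an \emph{anchor} if any two vectors of $Z$, equal or not, are joined by $\Omega(N^j)$ walks with $j$ interior vertices, all in $R$, for some $1\le j\le5$.

\begin{lemma}\label{lem:anchor}
If $Z$ is an anchor and $\delta>0$ is constant, then $Z\cup Z_\delta$ is linked and $|Z_\delta|\le(1+o(1))N$.
\end{lemma}
\begin{proof}
Any two vectors of $Z\cup Z_\delta$ are joined by $\Omega(N^j)$ walks through $R$, for some $1\le j\le7$. Given a subspace $E$, we can remove at most $\dim E$ axes so that the others are independent modulo $E$. Only $O(N^j(1+\dim E)/d)$ walks have interior vertices that use a removed axis or repeat an axis. This proves (i). Each vector has $\Omega(N)$ neighbors in $R$, which proves (ii).

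Suppose that $P\subseteq Z_\delta$ has $\lceil(1+\xi)N\rceil$ vectors, for a constant $\xi>0$. Keep each axis independently with a small constant probability $\eps$. Let $E$ be the span of the kept axes, and put $Z'=Z\cap E$. By the bounded differences inequality, each of the following $O(d^4)$ events fails with probability $e^{-\Omega(d)}$, so we may assume that all of them hold:
\begin{itemize}
\item $\dim E\le2\eps d$;
\item a given vector of $P$ has at least $\delta\eps N/2$ neighbors in $Z'$;
\item two given vectors of $P\cup Z$ are joined by $\Omega(N^j)$ walks through $R\cap E$.
\end{itemize}
Let $S$ be a subspace spanned by points of $M$ with $S\cap E=0$, and let $P_S$ be the image of $P\cup Z'$ in $V/S$. The set $R\cap E$ stays axial, and each vector loses at most one neighbor in it. So $P_S$ is linked in $M/S$ and has $\Theta(N)$ vectors, with constants independent of $S$. Lemma~\ref{lem:mult} thus applies uniformly in $S$.

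Start with $S=0$. While at least $\eps N$ vectors of $P_S$ lie outside $E$, there are $\Omega(N^2)$ adjacent pairs $u,v$ in $P_S$ with $u\notin E$ and $v\in Z'$. One of them has $\mu(u,v)\le(1+o(1))t$, and we add $u-v$ to $S$. There are at most $d$ such steps. At the end, at least $(\xi-4\eps)N$ vectors of $P_S$ lie in $E\setminus Z'$. They give at least $(\xi-4\eps)\delta\eps N^2/3$ adjacent pairs in $E$.

On the other hand, Theorem~\ref{thm:matroid}(a) shows that $M/S$ has at most $C(4\eps^2td^2+\ell d)$ points in $E$. By Lemma~\ref{lem:mult}, there are then at most $(4C\eps^2+o(1))N^2$ such pairs. This is a contradiction for small $\eps$.
\end{proof}

\subsection{Common neighbors}

Let $B$ be a linearly independent set, $H$ a finite subgroup of $\F^*$, and $X$ a set of points. A \emph{triple} consists of three distinct collinear points $x,x',g$, where $x,x'\in X$ are unordered and $g=[v-v']$ for non-proportional $v,v'\in HB$. An \emph{apex} of the triple is a vector $z$ with $x=[z-v]$ and $x'=[z-v']$ for some such $v,v'$.

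\begin{lemma}\label{lem:apex}
Let $\eps>0$ be constant and $0<|X|\le d^3$. Let $\cT$ be a set of at least $\eps|H|d|X|$ triples, in which each pair $(x,g)$ occurs at most twice. Then, for large $d$, some triple of $\cT$ has an apex $z$ such that $[z-v]\in X$ for at least $\eps|H|d/20$ vectors $v\in HB$.
\end{lemma}
\begin{proof}
Suppose not. View the triples as the edges $xx'$ of a multigraph, and pass to a subgraph of minimum degree at least $\eps|H|d$. Extend $B$ to a basis of $V$. Fix a vector $x_0$ representing a vertex. Walks from this vertex lift uniquely to sequences of vectors in which each step adds a multiple of $v-v'$, and so changes exactly two coordinates. We follow the support $J$ of $x-x_0$, where $x$ is the current vector.

Suppose that $|J|\le8$. At most $56|H|$ steps change two coordinates in $J$. Next consider the steps that remove a given $e\in B$ from $J$. Let $a$ be the coefficient of $e$ in $x-x_0$. Such a step leads to $x'=x-a(e-v')$ for some $v'\in HB$. Then $z=e-x/a$ is an apex of its triple, with $[x']=[z-v']$. As $z$ is the same for all these steps, there are fewer than $\eps|H|d/20$ of them.

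So at least $\eps|H|d/2$ steps replace $J$ by a strict superset. Each superset arises from at most $16|H|$ steps, so $\Omega(d)$ supersets occur. Five steps now produce $\Omega(d^5)$ chains of supports, and hence $\Omega(d^5)$ distinct final supports. But as $x$ ranges over the multiples of one vector, $x-x_0$ has at most $d+1$ supports. This contradicts $|X|\le d^3$.
\end{proof}

\begin{lemma}\label{lem:common}
Suppose that $|M|-|M/e|\ge\lambda$ for all $e\in M$, where $\lambda=\Theta(N)$. Let $P$ be linked with $|P|=\Theta(N)$. For each constant $\eps>0$ there is a constant $\delta>0$ such that all but $\eps N^2$ adjacent pairs of $P$ have at least $\lambda-\eps N$ common neighbors in $P_\delta$. Moreover, $|P_\delta|=O(N)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:matroid}(a), $|M|=O(td^2)$, which is at most $d^3$. For each $g\in M$ and each line through $g$, fix a path on the other points of $M$ on that line. By \eqref{eq:loss} we can choose $\lceil\lambda\rceil-1$ of these path edges $xx'$ for each $g$. If $g=[v-v']$, each chosen edge gives exactly two vectors $z$ with $\{[z-v],[z-v']\}=\{x,x'\}$. These apexes are common neighbors of $v$ and $v'$, and different edges give different apexes.

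Suppose that the assertion fails for $\delta$. Then there are at least $\eps^2N^3/2$ \emph{poor} combinations of an adjacent pair and a chosen edge, meaning that neither apex is in $P_\delta$. Sample $j=\lfloor c'd\rfloor$ vectors of $P$ independently. Let $B$ consist of the samples that are not in the span of the other samples.

By Markov's inequality, we expect $\Omega(j^2N)$ poor combinations on sampled pairs for which both apexes have at most $2+O(\delta j)$ sampled neighbors. By \eqref{eq:spread}, we expect only $O(c'j^2N)$ combinations to involve a sample outside $B$. Fix a small constant $c'$. Some sample then gives $\Omega(d|M|)$ triples for $B$, $H=\{1\}$ and $X=M$, all of whose apexes have at most $2+O(\delta d)$ neighbors in $B$. The implied constants do not depend on $\delta$. For small $\delta$ this contradicts Lemma~\ref{lem:apex}.

Finally, any $KN$ vectors of $P_\delta$ form, together with $P$, a linked set with at least $K\delta N^2/2$ adjacent pairs. Lemma~\ref{lem:mult} allows only $(1+o(1))t|M|+o(N^2)$ such pairs. This bounds the constant $K$.
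\end{proof}

\section{A proof of Theorem~\ref{thm:matroid}(b)}

Suppose that the bound fails for every $C$. Given $M$, let $b$ be the least number such that every minor of rank $k$ has at most $t\binom k2+bk$ points, for all $k$. Replace $M$ by a nonempty minor attaining equality, and $V$ by its span. We obtain a sequence with
\[
|M|=t\binom d2+bd,\qquad\ell+t^2=o(b).
\]
Put $\lambda=t(d-1)+b$, so that $\lambda\ge N=td$. Every minor is $\lambda$-sparse, $|M|\ge\lambda d/2$, and $|M|-|M/e|\ge\lambda$ for all $e$. Proposition~\ref{prop:core} gives $\lambda=\Theta(N)$ and an axial set $R$ of minimum degree $\Omega(N)$. In particular $\ell+t^2=o(N)$, so the previous section applies.

\subsection{An almost complete set of vectors}

We find an anchor in $R$ by dependent random choice; see~\cite{FS}. Call an ordered pair of $R$ \emph{weak} if it has fewer than $cN$ common neighbors in $R$. The neighborhood of a random vertex contains at most $cN^2$ weak pairs in expectation. So, for a small constant $c$, there is a set $Y$ of $\Omega(N)$ vertices with at most $|Y|^2/100$ weak pairs.

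Let $Y'$ consist of the vertices of $Y$ with at most $|Y|/10$ weak partners in $Y$. Then $|Y'|\ge0.9|Y|$, and any two vertices of $Y'$ are joined by $\Omega(N^3)$ walks with three interior vertices. For a small constant $c'$, the set $Y'\cup(R\cap Y'_{c'})$ is an anchor with $\Omega(N^2)$ adjacent pairs. Pass to a subset $Z$ of minimum degree $\Omega(N)$, which is still an anchor.

Fix a small $\eps>0$. Constants in $O(\eps)$ will not depend on it. Apply Lemma~\ref{lem:common} to $Z$, and put $P=Z_\delta$. Together with Lemma~\ref{lem:anchor}, this gives
\[
\lambda-\eps N\le|P|\le(1+o(1))N .
\]
Since $\eps$ is arbitrary,
\begin{equation}\label{eq:asym}
b=o(N),\qquad|M|=(1+o(1))\,td^2/2 .
\end{equation}
The same application shows that all but $O(\eps)N$ vectors of $Z$ are adjacent to all but $2\eps N$ vectors of $P$.

Apply Lemma~\ref{lem:common} again, now to $Z\cup P$. It gives a set $P'$ of $O_\eps(N)$ vectors and at least $(1-O(\eps))|Z|N^2$ choices of $(v,u,z)\in Z\times P\times P'$ in which $z$ is adjacent to both $v$ and $u$. For a small enough constant $\delta'\le\delta$, at most $\delta'N|P||P'|\le\eps N^3$ of these have $z\notin Z_{\delta'}$. Also $|Z_{\delta'}\setminus P|\le2\eps N$ by Lemma~\ref{lem:anchor}. Thus all but $O(\eps)N^3$ of the choices have $z\in P$. It follows that all but $O(\eps)N^2$ pairs of $P$ are adjacent.

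Let $\eps\to0$ slowly, and delete the $o(N)$ vectors of $P$ that are adjacent to less than half of $Z$. We obtain a linked set $P$ of $(1+o(1))N$ vectors in which all but $o(N^2)$ pairs are adjacent.

\subsection{Finding a Dowling geometry}

Apply Lemma~\ref{lem:mult} to $P$. There are $(1+o(1))N^2/2$ adjacent pairs, and by \eqref{eq:asym} they have at most $(1+o(1))N^2/(2t)$ directions. So the lemma is asymptotically tight. That is, almost every point of $M$ is the direction of $(1+o(1))t$ undiscarded pairs, and almost every pair has $\mu_{XY}\ge(1-o(1))t$. Delete the fibers that exceed the size bound of the lemma; they contain $o(N)$ vectors.

We extract a group by an argument in the style of Fournier~\cite{Fournier}. Consider the group of maps $\hat x\mapsto\gamma\hat x+w$, with $\gamma\in\F^*$ and $w\in W$, that preserve $V\times\{1\}$. Let $f(\phi)$ be the fraction of the vectors $p\in P$ with $\phi(p)\in P$. For $p,p'$ in one fiber, exactly one of these maps takes $p$ to $p'$. If $(p,q)$ and $(p',q')$ are parallel pairs between the same two fibers, this map also takes $q$ to $q'$. Hence
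\[
\sum_\phi f(\phi)\le(1+o(1))t,\qquad\sum_\phi f(\phi)^2\ge(1-o(1))t .
\]
So there is a set $H_1$ of $(1+o(1))t$ maps with $f=1-o(1)$, and only $o(t)$ other maps have $f\ge1/2$.

The function $1-f$ is subadditive under composition and invariant under inversion. If $f(\phi)\ge3/4$, then $f\ge1/2$ on $\phi H_1$. So $\phi H_1$ meets $H_1$, and $f(\phi)=1-o(1)$. Therefore $H=\{\phi:f(\phi)\ge3/4\}$ is a group of order $(1+o(1))t$. It fixes the centroid of any orbit. After translating $P$, we may regard $H$ as a subgroup of $\F^*$ acting by scalar multiplication.

Since $f=1-o(1)$ on $H$, all but $o(N)$ vectors of $P$ lie in $(1+o(1))d$ orbits. So almost every point of $M$ has the form $[e-\zeta e']$, where $\zeta\in H$ and $e,e'$ are distinct representatives of these orbits. By \eqref{eq:asym} and the definition of $b$, the representatives have rank $(1-o(1))d$. Discard $o(d)$ of them and extend the rest to a basis $B$ of $V$. Almost all of $M$ now lies in the Dowling geometry
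\[
\cD=\{[e]:e\in B\}\cup\{[e-\zeta e']:e,e'\in B,\ e\ne e',\ \zeta\in H\}.
\]
Change $B$, if necessary, to a basis that maximizes the number of points $[e-\zeta e']$ in $M$. As $|\cD|=(1+o(1))|M|$, all but $o(N^2)$ pairs of $HB$ are adjacent.

The vectors of $HB$ that are adjacent to at least nine tenths of $HB$ form an $H$-invariant linked set. It contains a set $He\cup\{e'\}$ with $e,e'\in B$ distinct, and Lemma~\ref{lem:link} gives $|H|\le t$. Consequently $X=M\setminus\cD$ satisfies
\[
(b-1)d\le|X|=o(td^2).
\]

\subsection{The points outside the Dowling geometry}

We sum \eqref{eq:loss} over $x\in X$. The total is at least $N|X|$, and we sort the contributing lines through $x$ into three kinds.

First, suppose that the line contains two points of $\cD$. Then $x$ has at most four nonzero coordinates. Eliminating a coordinate between two points of $\cD$ always gives a point of $\cD$, so the line lies in the span of the support of $x$. By Theorem~\ref{thm:KL}, these lines contribute $O(\ell)$ for each $x$.

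Second, consider the remaining lines that have at least three points of $X$. A subspace of dimension $k$ contains at most $\min\{|X|,tk^2+bk\}\le(\sqrt{t|X|}+b)k$ points of $X$. So $X$ is $o(N)$-sparse, and by Lemma~\ref{lem:special} these lines contribute $o(N|X|)$ in total.

Every other contributing line has exactly two points of $X$ and one of $\cD$. For each $x$, at most $d\le N/2$ of them pass through a point $[e]$ with $e\in B$. This leaves at least $N|X|/5$ triples in the sense of Lemma~\ref{lem:apex}.

Put $\delta=1/300$, and call a vector $z$ \emph{rich} if $[z-v]\in X$ for at least $\delta N$ vectors $v\in HB$. The rich vectors form an $H$-invariant set disjoint from $HB\cup\{0\}$. By Lemma~\ref{lem:apex} with $\eps=1/10$, at least $N|X|/10$ of the triples have a rich apex. One orbit supplies apexes for at most $N^2$ triples. So we can choose a union $U$ of exactly
\[
h=\lfloor b/(20t)\rfloor
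\]
orbits of rich vectors. Note that $h\to\infty$ and $h=o(d)$.

Let $B^+$ consist of the vectors of $B$ that have at least $\delta N/2$ neighbors in $HB$ off their own axis. Then $|B^+|=(1-o(1))d$. Moreover $U\subseteq\spa B^+$. Indeed, if a rich vector had a nonzero coordinate at some $e\in B\setminus B^+$, then exchanging it for $e$ would contradict the choice of $B$.

\subsection{Contracting to rank \texorpdfstring{$O(h)$}{O(h)}}

Put $k=20h/\delta$, and order $B^+$ at random as $e_1,e_2,\dots$. Write $R_j=H\{e_1,\dots,e_j\}$. Each vector of $B^+$ has neighbors on at least $\delta d/3$ axes of $HB^+$. By the inequalities of Hoeffding and Markov, we may assume the following:
\begin{itemize}
\item for every $j>k$, the vector $e_j$ has neighbors in $R_{j-1}$ on at least $\delta j/4>4h$ axes (the failure probability is $\sum_{j>k}e^{-\Omega(j)}=o(1)$);
\item all but an $o(1)$ fraction of the pairs of $R_k$ are adjacent;
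\item all but an $o(1)$ fraction of the vectors of $U$ have at least $\delta tk/2$ neighbors in $R_k$.
\end{itemize}

Restrict $M$ to $\spa B^+$. For $j=|B^+|,\dots,k+1$ in turn, we contract a point $[e_j-\zeta e_i]$ with $i<j$ and $\zeta\in H$, and identify the quotient with $\spa\{e_1,\dots,e_{j-1}\}$. We claim that $i$ can be chosen so that $U$ is mapped injectively and its image avoids $R_{j-1}\cup\{0\}$.

Assume that this has been achieved so far, write $U$ for the current image, and put $g=e_j-\zeta e_i$. If two vectors of $U\cup\{0\}$ are identified, then $g\in\spa U$. This happens for at most $h$ indices $i$, because such vectors $g$ with distinct $i$ are independent. If $u\in U$ is identified with $v\in R_{j-1}$, then $u=v+cg$ has at most three nonzero coordinates. One of them is the $i$th, since otherwise $c\in H$ and $u=ce_j\in R_j$. This excludes at most $3h$ further indices. More than $4h$ indices are available, which proves the claim.

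We end with a minor in a space of dimension $k$, in which the adjacencies within $R_k\cup U$ persist. Since $tk=\Theta(b)$, we have $\ell+t^2=o(tk)$. So the previous section applies with $k$ in place of $d$. The set $R_k$ is axial, and the vectors of $R_k$ adjacent to at least nine tenths of it form an anchor $Z'$. Almost all of $R_k\cup U$ lies in $Z'_{\delta/3}$. Therefore
\[
|Z'_{\delta/3}|\ge(1-o(1))\,|H|\,(k+h)=\Big(1+\frac\delta{20}-o(1)\Big)tk .
\]
This contradicts Lemma~\ref{lem:anchor}, and completes the proofs of Theorems~\ref{thm:matroid} and~\ref{thm:main}. \qed

\end{document}
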